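# The integral spectral action, via Frobenius and self-maps of the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fargues and Scholze that Hecke operators with Weil group symmetry amount to an action of perfect complexes on the stack of $L$-parameters. Coefficients are integral and the condition on $\ell$ is theirs. The same argument presents the spectral Bernstein center by excursion operators. Wild inertia is handled by obstruction theory, and no step goes through the classification of root systems.

## I. Introduction

### I.1. The spectral action

Let $E$ be a nonarchimedean local field with residue field $\mathbb F_q$ of characteristic $p$, and let $\ell\ne p$ be a prime. Let $\hat G/\mathbb Z_\ell$ be the dual of a reductive group over $E$. The Weil group $W_E$ acts on it through a finite quotient $Q$. The coefficient ring $\Lambda$ is one of the following:

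- the ring of integers of a finite extension of $\mathbb Q_\ell$, in which case we assume $\ell\nmid|\pi_1(\hat G)_{\rm tor}|$;
- a field containing $\mathbb Q_\ell$, with no condition on $\ell$.

The letter $P$ runs over open subgroups of wild inertia that are normal in $W_E$ and trivial in $Q$. The stack of $L$-parameters $\mathcal Z=Z^1(W_E,\hat G)_\Lambda/\hat G$ is the union of the open and closed substacks $\mathcal Z_P=Z^1(W_E/P,\hat G)_\Lambda/\hat G$.

Let $\mathcal C$ be a small idempotent-complete $\Lambda$-linear stable $\infty$-category. A *Hecke datum* on $\mathcal C$ is a family of exact $\mathrm{Rep}_\Lambda(Q^I)$-linear monoidal functors
$$\mathrm{Rep}_\Lambda(\hat G\rtimes Q)^I\to \mathrm{End}_\Lambda(\mathcal C)^{BW_E^I},\qquad V\mapsto T_V,$$
functorial in the finite set $I$. The Weil group acts continuously, in the sense recalled in Section VII. An action of $\mathrm{Perf}(\mathcal Z)$ on $\mathcal C$ gives a Hecke datum, by means of the universal parameter. The action is *compactly supported* if on each object it factors through some $\mathrm{Perf}(\mathcal Z_P)$.

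**Theorem I.1.1** ([FS, Theorems I.10.1 and X.0.1]). *This construction is an equivalence from the anima of compactly supported $\Lambda$-linear actions of $\mathrm{Perf}(\mathcal Z)$ on $\mathcal C$ to the anima of Hecke data on $\mathcal C$.*

Let $W\subset W_E/P$ be the discrete group generated by wild inertia, a generator of tame inertia and a Frobenius element.

**Theorem I.1.2** ([FS, Theorems I.8.2 and VIII.5.1]).

1. *Representations of $\hat G$ generate $\mathrm{Perf}(\mathcal Z_P)$, and $\mathrm{IndPerf}(\mathcal Z_P)$ is the category of $\mathcal O(Z^1(W,\hat G))$-modules in $\mathrm{IndPerf}(B\hat G)$.*
2. *In $\mathrm{IndPerf}(B\hat G)$ one has $\operatorname{colim}_{F_n\to W}\mathcal O(Z^1(F_n,\hat G))\simeq\mathcal O(Z^1(W,\hat G))$, where $F_n$ runs over finitely generated free groups.*
3. *The higher $\hat G$-cohomology of $\mathcal O(Z^1(W,\hat G))$ vanishes. Its ring of invariants is the excursion algebra $\operatorname{colim}\mathcal O(Z^1(F_n,\hat G))^{\hat G}$, and commutes with base change.*

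The book [FS] has several principal results, so we state our scope. We prove these two theorems in full, using no result of [FS]. To obtain from them the spectral action on $\mathrm{Bun}_G$, the map of Bernstein centers and $L$-parameters of representations, one needs the Hecke datum on $\mathcal D_{\rm lis}(\mathrm{Bun}_G,\Lambda)^\omega$. **We do not reprove or simplify the geometric construction of that datum, nor the compatibilities of [FS, Theorem I.9.6].**

### I.2. The big picture

Replace $BW$ by any anima $S$ over $BQ$. Hecke data are then classified, for formal reasons, by a category $\mathcal F(S)$. The task is to compare $\mathcal F(S)$ with perfect complexes on the stack of local systems on $S$.

For finite $2$-complexes we do this one cell at a time, using two facts in characteristic $\ell$.

- The skyscraper sheaf at the identity of $\hat G/\hat G$ is built from representations. It is a retract of a Frobenius pushforward of a Koszul complex.
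- The module $\bigwedge^j\hat{\mathfrak g}^*$ has good filtration dimension at most $j$.

Wild inertia prevents $BW$ from being a finite complex. However, both categories invert the degree $p$ map of $S^2$. Once that map is inverted, $BW$ is a retract of a finite $2$-complex.

This observation replaces the treatment of wild inertia in [FS, Section VIII.5]. That treatment involves the Donkin property of fixed point subgroups, a case-by-case study of their fundamental groups, pro-representations, and an induction over a solvable group acting on gerbes. Our inputs from representation theory are textbook results, except that at bad primes we use the canonical splitting of affine Schubert varieties.

### I.3. The origin of the ideas

In characteristic zero, the formal argument of Section II is due to Nadler–Yun [NY] and Gaitsgory–Kazhdan–Rozenblyum–Varshavsky [GKRV]; see also [BFN]. We take from [FS] its integral form, the statement of Theorem III.1, the use of that statement to resolve diagonals, and the idea of controlling convergence by good filtration dimension.

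The proofs of [FS, Propositions VIII.5.11 and VIII.5.13] use a full chain of subvarieties of the flag variety, each cut out in the next by a section of a line bundle. Such a chain writes the class of a point as a product of divisor classes, so we do not see how to obtain it when the torsion index is not $1$, as for $G_2$. Sections III and IV take the place of that step.

Theorem III.1 is a categorical relative of Hodgkin's Künneth theorem, and is close to the work of Samokhin–van der Kallen [SvdK] on flag varieties. That Frobenius pushforward splits complexes is known from commutative algebra; see [BILMP]. Extension of simple modules is used for finite groups of Lie type in [ADR]. The projector in Section IV is Cartier's $\ell$-typification of curves, whose noncommutative version goes back to Ditters [Dit]. The localization in Section VI is in the tradition of Sullivan and Bousfield.

### I.4. Notation

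From now on $G$ denotes $\hat G_\Lambda$, or its fibre over a field, and $\mathfrak g$ its Lie algebra. Stacks are derived. Categories written $\mathrm{Perf}$, and their tensor products, are small, idempotent-complete and stable. "Generated" refers to cones, shifts and retracts. A perfect complex on a stack over $BG$ is *induced* if it lies in the subcategory generated by representations of $G$. We identify exact functors on representations with exact functors on their bounded derived category.

Consider a quotient $X/H$, where $X$ is affine with bounded structure sheaf and $H$ is a flat affine group scheme. Group cohomology commutes with filtered colimits of modules, so:

**(C)** For $M$ perfect, $\mathrm{Hom}(M,-)$ commutes with filtered colimits of uniformly bounded complexes. Hence so does the restricted Yoneda functor $\rho:\mathrm{QCoh}\to\mathrm{IndPerf}$.

Over a field, let $\nabla(\lambda)$ be the dual Weyl modules. For a bounded complex $M$ of $G$-modules, write $\mathrm{gfd}\,M\le n$ if $H^i(G,M\otimes\nabla(\lambda))=0$ for all $i>n$ and all $\lambda$. We use the following standard facts ([Jan, II.4 and II.B], [Don], [FP], [Mat]).

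**(G1)** A module has a good filtration if and only if $\mathrm{gfd}\le0$; we then call it *good*. Finite-dimensional modules have finite $\mathrm{gfd}$. For a complex $M$ and a module $N$, one has $\mathrm{gfd}(M\otimes N)\le \mathrm{gfd}\,M+\mathrm{gfd}\,N$. The $\mathrm{gfd}$ of a module is unchanged by field extension, and by pullback to the simply connected cover of the derived group.

**(G2)** The $G\times G$-module $\mathcal O(G)$ is good. Hence $\mathcal O(G^n)$ is good under simultaneous twisted conjugation. This also holds over $\Lambda$, so these modules have no higher cohomology.

**(G3)** The $\nabla(\lambda)$ generate $\mathrm{Perf}(BG)$, also over $\Lambda$. With the Künneth formula, this gives $\mathrm{Perf}(BG)^{\otimes I}\simeq\mathrm{Perf}(BG^I)$.

## II. Hecke data

For an anima $S$ over $BQ$, put
$$\mathcal X_S=\mathrm{Map}_{BQ}(S,B(G\rtimes Q)),\qquad \mathcal F(S)=\operatorname*{colim}_{s\in S}\mathrm{Perf}(\mathcal X_{\{s\}}).$$
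Each $\mathcal X_{\{s\}}$ is isomorphic to $BG$, and the colimit is formed in symmetric monoidal $\Lambda$-linear categories. The functor $\mathcal F$ preserves colimits, and $\mathcal X$ takes colimits to limits. Pullback gives
$$c_S:\mathcal F(S)\to\mathrm{Perf}(\mathcal X_S).$$
By (G3), this is an equivalence when $S$ is a finite set.

Let $\mathcal A$ be an idempotent-complete stable $\Lambda$-linear monoidal category. An *$S$-Hecke datum* in $\mathcal A$ is a family of $\mathrm{Perf}(BQ^I)$-linear monoidal functors $\mathrm{Perf}(B(G\rtimes Q)^I)\to\mathcal A^{S^I}$, functorial in $I$. There is a tautological one in $\mathcal F(S)$, given at $(s_i)\in S^I$ by
$$\mathrm{Perf}(B(G\rtimes Q)^I)\to\mathrm{Perf}\Big(\prod_i\mathcal X_{\{s_i\}}\Big)\simeq\bigotimes_i\mathrm{Perf}(\mathcal X_{\{s_i\}})\to\mathcal F(S).$$

**Theorem II.1.** *Composition with the tautological datum identifies $\Lambda$-linear monoidal functors $\mathcal F(S)\to\mathcal A$ with $S$-Hecke data in $\mathcal A$.*

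*Proof.* Both sides take sifted colimits in $S$ to limits. Indeed, $S\mapsto S^I$ preserves sifted colimits, and so does the forgetful functor from symmetric monoidal to monoidal categories. We may therefore take $S$ to be a finite set mapping to the base point of $BQ$.

Lemma II.2 below, applied to $\operatorname{Spec}\Lambda\to BQ^I$, gives
$$\mathrm{Perf}(B(G\rtimes Q)^I)\otimes_{\mathrm{Perf}(BQ^I)}\mathrm{Perf}(\Lambda)\simeq\mathrm{Perf}(BG^I).\tag{1}$$
Essential surjectivity holds because a representation of $G^I$ is a summand of the restriction of its induction.

An $S$-Hecke datum is thus a map, natural in $I$, from $\mathrm{Hom}(I,S)$ to the anima of monoidal functors $\mathrm{Perf}(BG^I)\to\mathcal A$. By the Yoneda lemma, this is a monoidal functor out of $\mathrm{Perf}(BG^S)=\mathcal F(S)$. ∎

**Lemma II.2.** *Let $f:\mathcal Y\to\mathcal B$ and $g:\mathcal B'\to\mathcal B$ be maps of stacks as in (C), with fibre product $\mathcal X$. Assume that $g$ is affine, that the image of $g^*$ generates $\mathrm{Perf}(\mathcal B')$, and that $g_*\mathcal O$ is a filtered colimit of perfect complexes $E_a$ of uniformly bounded Tor-amplitude. Then*
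$$\mathrm{Perf}(\mathcal Y)\otimes_{\mathrm{Perf}(\mathcal B)}\mathrm{Perf}(\mathcal B')\to\mathrm{Perf}(\mathcal X)$$
*is fully faithful, with image generated by $\mathrm{Perf}(\mathcal Y)$.*

*Proof.* On Ind-categories, the right adjoint of $g^*$ is conservative, preserves colimits and satisfies the projection formula. By monadicity [MNN, Proposition 5.29], $\mathrm{IndPerf}(\mathcal B')$ is the category of modules over $A=\rho(g_*\mathcal O)$. By (C), $A=\operatorname{colim}E_a$.

The Ind-category of the tensor product is therefore the category of $f^*A$-modules in $\mathrm{IndPerf}(\mathcal Y)$ [HA, Section 4.8.4]. It is generated by the free modules on perfect complexes. For two such complexes $M,N$, the mapping complex between the free modules is
$$\operatorname{colim}_a\mathrm{Hom}_{\mathcal Y}(M,N\otimes f^*E_a)=\mathrm{Hom}_{\mathcal Y}(M,N\otimes f^*g_*\mathcal O)=\mathrm{Hom}_{\mathcal X}(M|_{\mathcal X},N|_{\mathcal X}),$$
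by (C) and base change. ∎

## III. The unit section

In this section and the next, $k$ is a finite field of characteristic $\ell$, and $G$ is split reductive over $k$ with $\ell\nmid|\pi_1(G)_{\rm tor}|$. We write $G/G$ for the quotient by conjugation, and $e$ for the identity.

**Theorem III.1.** *The skyscraper sheaf $\mathcal O_e\in\mathrm{Perf}(G/G)$ is induced.*

Let $\mathrm{Fr}:G\to G^{(r)}$ be the $r$-th Frobenius map and $G_r$ its kernel. When the derived group of $G$ is simply connected, we use two classical facts [Jan, II.3.15, II.3.18, II.10.2]:

- every simple $G_r$-module is absolutely simple and extends to $G$;
- there is a $G$-module $\mathrm{St}$, the Steinberg module, that is simple and projective over $G_r$.

*Proof.* Choose a finite-dimensional $G$-submodule $V_0\subset\mathcal O(G)$ generating the ideal of $e$, and let $K=\bigwedge^\bullet V_0\otimes\mathcal O_G$ be its Koszul complex. It is induced, it is supported at $e$, and there are natural maps $\mathcal O_G\to K\to\mathcal O_e$.

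Assume first that the derived group is simply connected. Let $G$ act on $G^{(r)}$ through $\mathrm{Fr}$, and let $e'$ be the identity of $G^{(r)}$.

*Step 1: for large $r$, the sheaf $\mathcal O_{e'}$ is a retract of $\mathrm{Fr}_*K$ on $G^{(r)}/G$.* The ideals of the subschemes $G_r$ are cofinal with the powers of the ideal of $e$. Hence $\operatorname{colim}_rR\mathcal Hom(\mathcal O_{G_r},K)$ is the local cohomology of $K$ at $e$, which is $K$ itself. By (C),
$$\operatorname{colim}_r\mathrm{Hom}_{G/G}(\mathcal O_{G_r},K)=\mathrm{Hom}_{G/G}(\mathcal O_G,K).$$
So for large $r$ the map $\mathcal O_G\to K$ factors equivariantly through $\mathcal O_{G_r}=\mathrm{Fr}^*\mathcal O_{e'}$. By adjunction we get maps
$$\mathcal O_{e'}\to\mathrm{Fr}_*K\to\mathrm{Fr}_*\mathcal O_e=\mathcal O_{e'}.$$
Their composite sends $1$ to $1$, so it is the identity.

*Step 2: $\mathrm{Fr}_*\mathcal O_G$ is induced on $G^{(r)}/G$.* This vector bundle is equivariant for the two-sided action of $G\times G$. We have $G^{(r)}=(G\times G)/H$ with $H=G\times_{G^{(r)}}G$, so the bundle comes from a finite-dimensional $H$-module.

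We claim that every simple $H$-module $M$ extends to $G\times G$. The subgroup $N=G_r\times G_r$ is normal in $H$, with quotient $G^{(r)}$. Choose a simple $N$-submodule of $M$ and extend it to a $G\times G$-module $L$. The evaluation map
$$\mathrm{Hom}_N(L,M)\otimes L\to M$$
is $H$-equivariant, nonzero and injective, hence an isomorphism. The first factor is a $G^{(r)}$-module, so it extends to $G\times G$ through $\mathrm{Fr}\circ\mathrm{pr}_1$. This proves the claim.

Thus $\mathrm{Fr}_*\mathcal O_G$ has a finite filtration with quotients $V\otimes\mathcal O$, for $G\times G$-modules $V$. Now restrict to the diagonal copy of $G$.

*Step 3: descent.* By Step 2 and the projection formula, $\mathrm{Fr}_*K$ is induced. By Step 1, so are $\mathcal O_{e'}$ and $\mathrm{St}\otimes\mathcal O_{e'}$.

The functor $\mathrm{Hom}_{G_r}(\mathrm{St},-)$ is exact from coherent sheaves on $G^{(r)}/G$ to coherent sheaves on $G^{(r)}/G^{(r)}$. It sends $V\otimes\mathcal O$ to $\mathrm{Hom}_{G_r}(\mathrm{St},V)\otimes\mathcal O$, and it sends $\mathrm{St}\otimes\mathcal O_{e'}$ to $\mathcal O_{e'}$. This proves the theorem for $G^{(r)}$, which is isomorphic to $G$.

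For general $G$, choose a central isogeny $f:\tilde G\to G$ of degree $|\pi_1(G)_{\rm tor}|$ such that $\tilde G$ has simply connected derived group. It is étale. Let $\tilde K$ be the summand of $f^*K$ supported at the identity $\tilde e$, so that $f_*\tilde K\simeq K$.

The sheaf $\mathcal O_{\tilde e}$ is induced, and it is a summand of $\mathcal O_{\tilde e}\otimes\tilde K=\bigwedge^\bullet V_0\otimes\mathcal O_{\tilde e}$. It therefore lies in the subcategory generated by the $V\otimes\tilde K$, for representations $V$ of $\tilde G$. Apply $f_*$ and take invariants under the diagonalizable group $\ker f$. This places $\mathcal O_e$ in the subcategory generated by the induced complexes $V^{\ker f}\otimes K$. ∎

## IV. The coadjoint representation

The goal of this section is the following estimate.

**Theorem IV.1.** *For all $w\ge0$, one has $\mathrm{gfd}\bigwedge^w\mathfrak g^*\le w$.*

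The simply connected cover of the derived group is étale, so its Lie algebra is a submodule of $\mathfrak g$, with trivial quotient. By (G1), we may therefore extend $k$ to an algebraic closure and assume that $G$ is simple and simply connected.

If $\ell$ is a good prime, then $\mathrm{Sym}(\mathfrak g^*)$ is good [AJ], and the theorem follows at once from the Koszul complex. For arbitrary $\ell$, we replace $\mathfrak g$ by a group of arcs. Put
$$J=\ker(G[\![s]\!]\to G),\qquad J'=\ker\big(G[\![s]\!]\to G[s]/s^2\big).$$
Rescaling $s$ grades the rings $R=\mathcal O(J)$ and $R'=\mathcal O(J')$ by *weight*, compatibly with conjugation by $G$.

As $G$ is smooth, both are polynomial rings. The indecomposables of $R$ consist of one copy of $\mathfrak g^*$ in each weight $n\ge1$. Those of $R'=R/R_1R$ consist of one copy in each weight $n\geq2$.

*Proof of Theorem IV.1.* A basis of $R_1=\mathfrak g^*$ is a regular sequence in $R$. In weight $w\ge1$, its Koszul complex is an exact sequence
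$$0\to\textstyle\bigwedge^w\mathfrak g^*\to\bigwedge^{w-1}\mathfrak g^*\otimes R_1\to\dots\to\mathfrak g^*\otimes R_{w-1}\to R_w\to R'_w\to0.$$
This is a right resolution of $\bigwedge^w\mathfrak g^*$ in degrees $0,\dots,w$. The modules $R_n$ and $R'_w$ are good, by the two lemmas below. By induction on $w$, the term in degree $a<w$ has $\mathrm{gfd}\le w-1-a$. The term in degree $w$ has $\mathrm{gfd}\le0$. The bound follows. ∎

**Lemma IV.2.** *Each $R_w$ is good.*

*Proof.* Let $\mathrm{Gr}=G(\!(t)\!)/G[\![t]\!]$ and $s=t^{-1}$. We use three known results.

1. The ind-scheme $\mathrm{Gr}$ is the filtered union of its reduced Schubert varieties $\mathrm{Gr}_{\le\lambda}$. These are normal, and $U=\ker(G[s]\to G)$ is open in $\mathrm{Gr}$ ([Fal]; [PR, Theorems 6.1 and 8.4]).
2. Each $\mathrm{Gr}_{\le\lambda}$ has a Frobenius splitting that is canonical for a Borel subgroup of $G$. This is due to Mathieu. The splitting is constructed on Bott–Samelson resolutions ([BK, Proposition 4.1.17]; for the Kac–Moody case see [KS, Section 5]), and descends by normality.
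3. The ring of functions on a canonically split $G$-variety is good ([Mat]; [BK, Theorem 4.2.13]).

Consequently the $G$-stable open subset $U_\lambda=U\cap\mathrm{Gr}_{\le\lambda}$ has a good ring of functions.

Let $A=R/R_{>w}$, an Artinian ring. The coefficient of $s^n$ in the universal arc has weight $n$, so over $A$ this arc is a polynomial. It defines a $G$-equivariant map $\operatorname{Spec}A\to U$, which factors through some $U_\lambda$ by (1). Composing with $U\to J$ gives back the inclusion of $\operatorname{Spec}A$. Thus
$$R_w\to\mathcal O(U_\lambda)\to A\to R_w$$
is the identity, and $R_w$ is a summand of a good module. ∎

**Lemma IV.3.** *Each $R'_w$ is good.*

*Proof.* For a prime $m\ne\ell$, define a map of schemes $b_m:J\to J$ by
$$b_m(\gamma)(s)=\gamma(s)^m\prod_{\zeta^m=1}\gamma(\zeta s)^{-1},$$
with the product taken in a fixed order. It is graded and $G$-equivariant. On tangent vectors of weight $n$, it is multiplication by $m-\sum_\zeta\zeta^n$. This scalar is $0$ if $m\mid n$, and is $m$ otherwise.

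Let $b$ be the composite of the $b_m$ for all primes $m\le w$ different from $\ell$. In a weight $n\le w$, the tangent map of $b$ is invertible if $n$ is a power of $\ell$ (including $1$), and is zero otherwise.

Apply the Fitting decomposition of $b^*$ to each finite-dimensional space $R_n$. We obtain
$$R=D\oplus N,\qquad D=\bigcap_a\operatorname{im}(b^*)^a,\qquad N=\bigcup_a\ker(b^*)^a.$$
Here $D$ is a graded subalgebra, $N$ is a graded ideal, and both are $G$-stable. So $D$ is good, by Lemma IV.2, and $C=\operatorname{Spec}(R/N)$ is a closed subscheme of $J$ with ring of functions $D$.

The indecomposables of $D$ form the summand of the indecomposables of $R$ on which $b^*$ is invertible. A minimal homogeneous generating set of $D$ therefore extends to one of $R$, so $D$ is a polynomial ring. In weights $n\le w$, its indecomposables are $\mathfrak g^*$ if $n$ is a power of $\ell$, and zero otherwise.

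Let $\mathsf M=\{\ell\}\cup\{m:1<m\le w,\ \ell\nmid m\}$, and consider
$$C^{\mathsf M}\to J',\qquad(\gamma_m)\mapsto\prod_{m\in\mathsf M}\gamma_m(s^m).$$
This map is $G$-equivariant. It is graded once the weights of the $m$-th factor are multiplied by $m$.

Every $n$ with $2\le n\le w$ is uniquely of the form $m\ell^a$ with $m\in\mathsf M$. Hence $R'\to D^{\otimes\mathsf M}$ is an isomorphism on indecomposables in weights $\le w$. As both rings are polynomial, it is an isomorphism in weights $\le w$. By (G1), $R'_w$ is good. ∎

## V. Two-dimensional complexes

We return to coefficients in $\Lambda$.

**Theorem V.1.** *Let $S$ be a finite CW complex of dimension at most $2$, with one vertex and a map to $BQ$. Then every perfect complex on $\mathcal X_S$ is induced, and $c_S$ is an equivalence.*

Evaluation at the vertex presents $\mathcal X_S$ as $X_S/G$, with $X_S$ affine. If $S$ is a wedge of $n$ circles, then $X_S=G^n$ with action $g\cdot(x_i)=(gx_i\theta_i(g)^{-1})$, where the $\theta_i\in Q$ are the monodromies. If $S'$ is obtained from $S$ by attaching a $2$-cell along a based loop, then
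$$\mathcal X_{S'}=\mathcal X_S\times_{G/G}BG.\tag{2}$$
In particular, each $X_S$ has bounded structure sheaf.

The main point is the first assertion over a residue field.

**Proposition V.2.** *Work over a finite field $k$ as in Section III. Then every $M\in\mathrm{Perf}(\mathcal X_S)$ is induced, and the complex of $G$-modules $R\Gamma(X_S,M)$ has finite $\mathrm{gfd}$.*

*Proof.* Suppose first that $S$ has no $2$-cells, and put $Y=G^n$. The map
$$Y\times Y\to G^n,\qquad(x,y)\mapsto(x_iy_i^{-1}),$$
is flat, and is equivariant for untwisted conjugation on the target. Its fibre over the identity is the diagonal. By Theorem III.1, $\mathcal O_\Delta$ is therefore induced on $(Y\times Y)/G$.

We have $M=p_{2*}(p_1^*M\otimes\mathcal O_\Delta)$. So $M$ lies in the subcategory of $\mathrm{QCoh}(Y/G)$ generated by the objects $V\otimes R\Gamma(Y,M)\otimes\mathcal O_Y$. Hence it lies in the subcategory generated by the $N\otimes\mathcal O_Y$, for arbitrary $G$-modules $N$.

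Each such $N$ is a union of finite-dimensional modules. By (C), $\rho(M)$ is thus a filtered colimit of induced complexes. Being compact, $M$ is a retract of one of them. Finiteness of $\mathrm{gfd}$ now follows from (G1) and (G2).

Next, assume the proposition for $S$ and attach a $2$-cell. Let $i:\mathcal X'\to\mathcal X$ be the closed immersion given by (2). It is a base change of the regular immersion $e\to G$, so $i_*$ preserves perfect complexes. The assertion about $\mathrm{gfd}$ follows for $\mathcal X'$. Moreover, $i^*i_*M$ is induced for every perfect $M$ on $\mathcal X'$.

Put
$$\Theta M=\operatorname{cofib}(i^*i_*M\to M).$$
We have $i^*i_*M=p_{2*}p_1^*M$, for the two projections of $\mathcal X'\times_{\mathcal X}\mathcal X'$. This fibre product is a base change of $(e\times_Ge)/G$. The Postnikov filtration of the structure sheaf of $e\times_Ge$ has quotients $\bigwedge^j\mathfrak g^*[j]$, pushed forward from $e$, and the base change of $e/G$ is the diagonal of $\mathcal X'$. Hence $\Theta M$ has a finite filtration with quotients
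$$M\otimes\textstyle\bigwedge^j\mathfrak g^*[j+1],\qquad j\geq1.$$
By iteration, $\Theta^NM$ has a finite filtration with quotients $M\otimes U[N+j]$. Here $U$ is a tensor product of exterior powers of $\mathfrak g^*$, of total degree $j$. Theorem IV.1 gives $\mathrm{gfd}\,U\le j$.

Let $\mathcal E=R\Gamma(X_{S'},M^\vee\otimes M)$, and choose $N>\mathrm{gfd}\,\mathcal E$. By (G1),
$$\pi_0\mathrm{Hom}(M,M\otimes U[N+j])=H^{N+j}(G,\mathcal E\otimes U)=0.$$
So the natural map $M\to\Theta^NM$ is null, and $M$ is a retract of its fibre. That fibre is a successive extension of the induced complexes $i^*i_*\Theta^aM$ for $0\le a<N$. ∎

*Proof of Theorem V.1.* Over a field of characteristic zero, $G$-invariants are exact. Perfect complexes on $X_S/G$ are then compact, and the $V\otimes\mathcal O$ are compact generators. So every perfect complex is induced.

Now let $\Lambda$ be a discrete valuation ring with uniformizer $\varpi$, and let $M$ be perfect. By Proposition V.2, the cone of $\varpi$ on $M$ is induced. By the characteristic zero case and (C), some $\varpi^a\mathrm{id}_M$ factors through an induced complex. In the Verdier quotient by induced complexes, $\varpi$ thus acts on $M$ both invertibly and nilpotently. So $M$ is induced.

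It remains to treat $c_S$, which we do by induction on cells. Attaching a $1$-cell is a pushout along $S^0\to *$. It corresponds to base change along the diagonal $BG\to BG\times BG$. Attaching a $2$-cell is a pushout along $S^1\to *$. It corresponds to base change along $BG\to G/G$.

Lemma II.2 applies to both maps, since the pushforward of $\mathcal O$ is $\mathcal O(G)$ in the first case and $\mathcal O_e$ in the second. We know that $c_*$ and $c_{S^0}$ are equivalences, and the case of $1$-cells then gives this for $c_{S^1}$. At each step, the lemma shows that the new comparison functor is fully faithful. It is essentially surjective by the first assertion. ∎

## VI. Localization

We can now treat groups with torsion prime to $\ell$.

**Theorem VI.1.** *Let $\Gamma$ be a finitely presented group with a map to $Q$. Assume that $H^i(\Gamma,M)=0$ for all $i\ge3$ and all $\mathbb Z[\frac1p][\Gamma]$-modules $M$. Then $c_{B\Gamma}$ is an equivalence, and every perfect complex on $\mathcal X_{B\Gamma}$ is induced.*

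*Proof.* Let $d:S^2\to S^2$ be a based map of degree $p$, regarded over the base point of $BQ$. It induces a self-map of $X_{S^2}=e\times_Ge$. This affine derived scheme has classical truncation $\operatorname{Spec}\Lambda$. Its cotangent complex restricts there to $\mathfrak g^*[1]$, on which $d$ acts by the unit $p$. So $d$ induces an automorphism of $\mathcal X_{S^2}$. By Theorem V.1, it also induces an autoequivalence of $\mathcal F(S^2)$.

Let $S$ be the $2$-complex of a finite presentation of $\Gamma$. Let $S\to S'$ be its localization at $d$, in anima over $BQ$ [HTT, Proposition 5.5.4.15]. This map lies in the class generated by $d$ under colimits, pushouts and two-out-of-three. So both $\mathcal F$ and $\mathcal X$ invert it, and $c_{S'}$ is an equivalence by Theorem V.1.

All $1$-truncated anima over $BQ$ are $d$-local, so $\tau_{\le1}S'=B\Gamma$. As $S'$ is $d$-local, $d$ induces a self-equivalence of $\Omega^2S'$. Hence $\pi_nS'$ is a $\mathbb Z[\frac1p]$-module for every $n\ge2$.

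We construct a section of $S'\to B\Gamma$ by climbing the Postnikov tower. The obstructions lie in the groups
$$H^{n+1}(\Gamma,\pi_nS'),\qquad n\ge2,$$
which vanish by hypothesis. Thus $B\Gamma$ is a retract of $S'$ over $BQ$.

It follows that $c_{B\Gamma}$ is a retract of the equivalence $c_{S'}$, so is an equivalence. It also follows that restriction from $\mathcal X_S\simeq\mathcal X_{S'}$ to $\mathcal X_{B\Gamma}$ is essentially surjective on perfect complexes. This gives the second assertion. ∎

The group $W$ is an extension of
$$\mathbb Z[\tfrac1p]\rtimes\mathbb Z=\langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^q\rangle$$
by a finite $p$-group. This quotient is an HNN extension of $\mathbb Z$, so its presentation complex is aspherical, of Euler characteristic $0$. Hence $W$ satisfies the hypothesis of Theorem VI.1.

We recall the basic structure of the space of parameters ([DHKM, Theorem 4.1], [Zhu, Section 3.1]). The scheme $Z^1(W,G)$ is flat over $\Lambda$, of pure relative dimension $\dim G$. Its universal cocycle extends continuously to $W_E/P$, and this identifies it with $Z^1(W_E/P,G)$.

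The tangent complex of $\mathcal X_{BW}$ is $R\Gamma(W,\mathfrak g)[1]$. So $X_{BW}$ is quasi-smooth over $\Lambda$, of virtual relative dimension $\dim G$. Its classical truncation has that same dimension, so its local equations form a regular sequence. Therefore $\mathcal X_{BW}=\mathcal Z_P$, and
$$c_{BW}:\mathcal F(BW)\xrightarrow{\ \sim\ }\mathrm{Perf}(\mathcal Z_P).\tag{3}$$

*Proof of Theorem I.1.2.* Part 1 follows from Theorem VI.1 and monadicity, as in the proof of Lemma II.2. The same description holds with $F_n$ in place of $W$, by Theorem V.1.

The anima $BW$ is the sifted colimit of the $BF_n$. By (3), $\mathrm{Perf}(\mathcal Z_P)$ is therefore the colimit of the categories $\mathrm{Perf}(\mathcal X_{BF_n})$ under $\mathrm{Perf}(BG)$. Passage from commutative algebras in $\mathrm{IndPerf}(BG)$ to their module categories is fully faithful and preserves colimits [HA, Section 4.8.5]. This gives part 2.

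Applying $\mathrm{Hom}(1,-)$, we get
$$R\Gamma(G,\mathcal O(Z^1(W,G)))=\operatorname{colim}_{F_n\to W}R\Gamma(G,\mathcal O(Z^1(F_n,G))).$$
By (G2), the right side is connective, and its $H^0$ is the excursion algebra. The left side is coconnective. So both are concentrated in degree $0$.

Finally, $\mathcal O(Z^1(W,G))$ and its ring of invariants are torsion-free, hence flat over $\Lambda$. The universal coefficient formula gives compatibility with base change. ∎

## VII. The Weil group

It remains to pass from $W$ to $W_E$. We first make the continuity condition precise.

A $\mathbb Z_\ell$-module or complex $M$ defines the *relatively discrete* condensed object $\Sigma\mapsto M\otimes_{\mathbb Z_\ell}C(\Sigma,\mathbb Z_\ell)$. Apply this to the mapping complexes of $\mathcal C$. For a locally profinite group $\Gamma$, the category $\mathcal C^{B\Gamma}$ consists of objects $X$ with a map of condensed animated groups $\Gamma\to\mathrm{Aut}(X)$. Its mapping complexes are $R\Gamma(\Gamma,\mathrm{Hom}(X,Y))$. One has $\mathrm{End}_\Lambda(\mathcal C)^{B\Gamma}=\mathrm{Fun}_\Lambda(\mathcal C,\mathcal C^{B\Gamma})$.

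**Lemma VII.1.** *Both functors*
$$\mathcal C^{BW^I}\leftarrow\mathcal C^{B(W_E/P)^I}\to\mathcal C^{BW_E^I}$$
*are fully faithful. An object $X$ is in the image of the second if and only if $P^I$ acts trivially on $X$ in the homotopy category. Every object of $\mathcal C^{BW_E^I}$ has this property for some $P$.*

*Proof.* We must compare the cohomology of the three groups on a relatively discrete complex with an action of $(W_E/P)^I$. By Postnikov towers, we may take a module $M$.

Under a compact group, the orbit of any element lies in a finitely generated $\mathbb Z_\ell$-submodule. So $M$ is a filtered union of finitely generated stable submodules, and its cohomology is the colimit of their continuous cohomology. On these submodules, a pro-$p$ group acts through a finite quotient and has no higher cohomology.

By Hochschild–Serre, this settles the second functor. For the first, it reduces us to comparing $(\hat{\mathbb Z}^p)^I$ with its subgroup $\mathbb Z[\frac1p]^I$. The continuous cohomology of $(\hat{\mathbb Z}^p)^I$ agrees with that of each dense subgroup $(p^{-n}\mathbb Z)^I$, both being computed by the Koszul complex on topological generators. The cohomology of $\mathbb Z[\frac1p]^I$ is the derived limit over $n$ of the latter, so it agrees as well.

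If $P^I$ acts trivially on $X$ in the homotopy category, it acts trivially on every $\pi_i\mathrm{End}(X)$. The map $BW_E^I\to B\mathrm{Aut}(X)$ then descends to $B(W_E/P)^I$ along the Postnikov tower of the target, by the comparison of cohomology just proved. The converse is clear.

For the last assertion, wild inertia acts on the orbit of $\mathrm{id}_X\in\pi_0\mathrm{End}(X)$ through a finite quotient. ∎

**Proposition VII.2.** *Actions of $\mathrm{Perf}(\mathcal Z_P)$ on $\mathcal C$ are equivalent to Hecke data in which $P^I$ acts trivially on every $T_V(X)$.*

*Proof.* By Lemma VII.1, these are the Hecke data for $W_E/P$. Consider
$$\{\text{actions of }\mathrm{Perf}(\mathcal Z_P)\}\to\{\text{Hecke data for }W_E/P\}\to\{BW\text{-Hecke data}\}.$$
The composite is an equivalence, by Theorem II.1 and (3). The second map is an inclusion of connected components, by Lemma VII.1. So both maps are equivalences. ∎

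*Proof of Theorem I.1.1.* Fix a Hecke datum $T$. We show that the anima of compactly supported actions inducing $T$ is contractible.

Let $\mathcal C_P\subset\mathcal C$ consist of those $X$ such that $P^I$ acts trivially on $T_V(X)$ for all $I$ and $V$. It is closed under cones and retracts, by Lemma VII.1. It is stable under Hecke operators, since $T_VT_{V'}=T_{V\boxtimes V'}$.

We claim that $\mathcal C=\bigcup_P\mathcal C_P$. Choose a representation $V_0$ of $G\rtimes Q$ whose restriction to $G$ contains $\nabla(\lambda)$ as a summand, for $\lambda$ in a finite generating set of the monoid of dominant weights. By (G3) and induction on highest weights, exterior products of tensor powers of $V_0$ generate $\mathrm{Perf}(BG^I)$.

Given $X$, choose $P$ acting trivially on $T_{V_0}(X)$. For a finite set $I'$, each copy of $P$ acts trivially on $T_{V_0^{\boxtimes I'}}(X)$, because the corresponding Hecke operator can be applied first. Using maps $I'\to I$, we see that $P^I$ acts trivially on $T_V(X)$ whenever $V$ is an exterior product of tensor powers of $V_0$. The group $P$ is trivial in $Q$, so by (1) the restriction of $T$ to $P^I$ factors through $\mathrm{Perf}(BG^I)$. Hence $X\in\mathcal C_P$, as claimed.

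Now consider any compactly supported action inducing $T$. It preserves each $\mathcal C_P$, since every $\mathrm{Perf}(\mathcal Z_{P'})$ is generated by representations. For $P'\subset P$, take the direct factor of $\mathcal C_P$ supported on $\mathcal Z_{P'}$. Proposition VII.2 provides an action of $\mathrm{Perf}(\mathcal Z_P)$ on this factor that induces $T$. By the same proposition for $P'$, it agrees with the given action. These factors exhaust $\mathcal C_P$, so the action on $\mathcal C_P$ factors through $\mathrm{Perf}(\mathcal Z_P)$.

Choose a cofinal decreasing sequence $P_n$. The anima in question is thus the limit over $n$ of the anima of actions of $\mathrm{Perf}(\mathcal Z_{P_n})$ on $\mathcal C_{P_n}$ that induce $T$. Such actions automatically preserve the smaller $\mathcal C_{P_m}$, again by generation. Each term is contractible by Proposition VII.2, and hence so is the limit. ∎

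## Bibliography

[ADR] P. Achar, G. Dhillon, S. Riche, *Categorical representations of algebraic groups in positive characteristic*, arXiv:2609.25148.

[AJ] H. H. Andersen, J. C. Jantzen, *Cohomology of induced representations for algebraic groups*, Math. Ann. 269 (1984).

[BFN] D. Ben-Zvi, J. Francis, D. Nadler, *Integral transforms and Drinfeld centers in derived algebraic geometry*, J. Amer. Math. Soc. 23 (2010).

[BILMP] M. Ballard, S. Iyengar, P. Lank, A. Mukhopadhyay, J. Pollitz, *High Frobenius pushforwards generate the bounded derived category*, arXiv:2303.18085.

[BK] M. Brion, S. Kumar, *Frobenius splitting methods in geometry and representation theory*, Birkhäuser, 2005.

[DHKM] J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, *Moduli of Langlands parameters*, arXiv:2009.06708.

[Dit] E. Ditters, *Curves and formal (co)groups*, Invent. Math. 17 (1972).

[Don] S. Donkin, *Rational representations of algebraic groups*, Lecture Notes in Math. 1140, 1985.

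[Fal] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).

[FP] E. Friedlander, B. Parshall, *Cohomology of Lie algebras and algebraic groups*, Amer. J. Math. 108 (1986).

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[GKRV] D. Gaitsgory, D. Kazhdan, N. Rozenblyum, Y. Varshavsky, *A toy model for the Drinfeld–Lafforgue shtuka construction*, Indag. Math. 33 (2022).

[HA] J. Lurie, *Higher algebra*, 2017.

[HTT] J. Lurie, *Higher topos theory*, Princeton University Press, 2009.

[Jan] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., American Mathematical Society, 2003.

[KS] S. Kumar, K. Schwede, *Richardson varieties have Kawamata log terminal singularities*, Int. Math. Res. Not. (2014).

[Mat] O. Mathieu, *Filtrations of $G$-modules*, Ann. Sci. École Norm. Sup. 23 (1990).

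[MNN] A. Mathew, N. Naumann, J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).

[NY] D. Nadler, Z. Yun, *Spectral action in Betti geometric Langlands*, Israel J. Math. 232 (2019).

[PR] G. Pappas, M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).

[SvdK] A. Samokhin, W. van der Kallen, *Highest weight category structures on rep(B) and full exceptional collections on generalized flag varieties over $\mathbb Z$*, arXiv:2407.13653.

[Zhu] X. Zhu, *Coherent sheaves on the stack of Langlands parameters*, arXiv:2008.02998.
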